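# Rate-Optimal Criss-Cross Codes for Any Fraction of Insertions and Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies codes for arrays in which a constant fraction of the rows and columns are inserted or deleted. A code that corrects $\delta_r n$ row deletions and $\delta_c n$ column deletions in an $n\times n$ array has rate at most $(1-\delta_r)(1-\delta_c)$. It is shown that explicit codes attain this bound asymptotically, for all $\delta_r,\delta_c<1$ and over every alphabet, including the binary one. Encoding and decoding are deterministic and take polynomial time.

The decoder corrects any mixture of insertions and deletions, even if the rows and columns are also reordered arbitrarily. One code is optimal simultaneously for all $(\delta_r,\delta_c)$ with the same value of the bound. The result holds for arrays of every dimension $d\ge2$. One component of the construction also gives explicit linear graph codes of relative distance $\delta$ with the optimal rate $(1-\delta)^2-o(1)$.

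## I. Introduction

The study of codes correcting insertions and deletions goes back to Levenshtein [1]. For binary sequences, the trade-off between the rate and the fraction of deletions is not known. Bukh, Guruswami and Håstad [2] obtained positive rate for fractions below $\sqrt2-1$. Guruswami, He and Li [3] showed that the fraction must stay bounded away from $1/2$. Over large alphabets, Haeupler and Shahrasbi [4] approached the Singleton bound by attaching indexing information to each symbol.

Bitar, Welter, Smagloy, Wachter-Zeh and Yaakobi [5] and Hagiwara [6] considered arrays that lose whole rows and columns. The case of one row and one column was treated in [5] and refined in [7]–[10], and its redundancy is now known up to a vanishing term [10]. Two directions were left open in [5]: an arbitrary split of $t$ errors between rows and columns, and mixtures of insertions and deletions.

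For constant $t$, Welter et al. [11] constructed codes of redundancy $tn+O(t^2\log^2 n)$, and Sun and Ge [8] gave sphere-packing and Gilbert–Varshamov bounds. The construction of [11] does not reach a constant fraction of errors. Its bound is vacuous once $t$ has order $n/\log n$, and its Gabidulin component alone limits the rate to $1-\delta_r-\delta_c$. For higher dimensions, Stylianou et al. [12] proved that insertion and deletion correction are equivalent.

More is known when the positions of the lost rows and columns are given. Chen, Cheraghchi and Shagrithaya [13] constructed explicit binary erasure codes of rate $(1-\delta_r)(1-\delta_c)-o(1)$. For symmetric arrays, that is, codes over graphs [14], Kopparty, Potukuchi and Sha [15] showed non-constructively that rate $(1-\delta)^2-o(1)$ is achievable. The best explicit rate we know of is $(1-\sqrt\delta)^4-o(1)$ [13], or about $1-2\delta$ for small $\delta$ [14].

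In this paper we construct optimal-rate codes when the positions are unknown. To our knowledge, no explicit criss-cross deletion codes of positive rate were previously given for a constant fraction of both row and column deletions. There are two difficulties. First, a locator confined to a few rows can be deleted entirely, while a locator spread over the array is hard to find before the array is aligned. Second, an inserted column can replace a deleted one. This causes more bit errors per row than a binary code of the target rate can correct.

We use several known ideas. The reduction of insertions and deletions to errors and erasures by indexing is from [4], and locators for arrays appear in [5], [6], [11]. The combination of small optimal codes, a sampler and a high-rate outer code is due to Alon, Edmonds and Luby [16]. Trying all labelings of a small sample is the method of [17], [18], and recognizing vertices by their adjacencies to a small set goes back to [19].

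Section II gives the definitions and Section III summarizes the results. Section IV bounds the cardinality of the codes. Section V presents the construction and its decoder. Section VI treats codes over graphs, and Section VII concludes.

## II. Definitions and Preliminaries

Let $[n]=\{0,\dots,n-1\}$ and $\Sigma_q=[q]$. Logarithms are base 2 unless indicated otherwise. The integers $q\ge2$ and $d\ge2$ are fixed, $n$ is sufficiently large, and implied constants may depend on $q$ and $d$.

A codeword is an array $\mathbf X:[n]^d\to\Sigma_q$ with $N=n^d$ cells. The rate of a code $\mathcal C$ is $(\log_q|\mathcal C|)/N$. For a direction $k\in\{1,\dots,d\}$, a *$k$-slice* is obtained by fixing the $k$-th coordinate, and we identify it with the value of that coordinate. For $d=2$ the slices are the rows and columns. A *box* is a Cartesian product of $d$ sets, which need not be intervals.

**Definition 1 (criss-cross error).** Let $\mathbf t=(t_1,\dots,t_d)$ with $0\le t_k\le n$. An $n_1\times\dots\times n_d$ array $\mathbf Y$ results from $\mathbf X$ by a *$\mathbf t$-criss-cross error* if there are sets $G_k\subseteq[n_k]$ and injections $\pi_k:G_k\to[n]$ such that
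$$\mathbf Y(j_1,\dots,j_d)=\mathbf X(\pi_1(j_1),\dots,\pi_d(j_d))\quad\text{on }G_1\times\dots\times G_d,$$
and $(n-|G_k|)+(n_k-|G_k|)\le t_k$ for every $k$.

The slices in $G_k$ are called *genuine*. The two summands count the deleted and the inserted $k$-slices, and inserted slices have arbitrary content. The inequality is equivalent to
$$2|G_k|-n_k\ge n-t_k. \tag{1}$$

Any sequence of operations with at most $t_k$ insertions and deletions in direction $k$ is such an error, with increasing maps $\pi_k$. General injections also allow reordering. A *$\mathbf t$-criss-cross deletion* removes exactly $t_k$ slices in direction $k$ and changes nothing else.

We use two standard facts.

- By the prime number theorem with its classical error term, the largest prime not exceeding $x$ is $x-O(x/\log x)$.
- A Reed–Solomon code of length $M\le2^\ell$ over $\mathbb F_{2^\ell}$ with $e$ parity symbols has distance $e+1$. It can be encoded, and decoded from $\lfloor e/2\rfloor$ errors, with $O(M^2)$ field operations.

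All our sampling arguments use the next lemma.

**Lemma 1.** Let $p$ be prime, $J\subseteq\mathbb F_p$, and $f_x:\mathbb F_p\to[-M,M]$ for $x\in J$. For uniform $(u,v)\in\mathbb F_p^2$, the sum $S=\sum_{x\in J}f_x(u+xv)$ satisfies, for every $\Delta>0$,
$$\mathbb E S=\frac1p\sum_{x\in J}\sum_{y\in\mathbb F_p}f_x(y),\qquad \Pr\big(|S-\mathbb ES|\ge\Delta\big)\le\frac{|J|M^2}{\Delta^2}.$$

*Proof:* The points $u+xv$ are uniform and pairwise independent. Apply Chebyshev's inequality. ∎

## III. Main Results

*Upper bound:* (Proposition 2) A code correcting $\mathbf t$-criss-cross deletions carries at most $\prod_k(n-t_k)$ information symbols.

*Code construction:* (Theorem 3) For every $K\le N$ there is an explicit code with $K-o(N)$ information symbols that corrects every $\mathbf t$-criss-cross error with $\prod_k(n-t_k)\ge K$. Construction, encoding and decoding take time $N^{2+o(1)}$. In particular, the message can be recovered from any subarray with at least $K$ cells, whatever its shape and the order of its slices.

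*Optimal rates:* (Corollary 4) The optimal rate is $\prod_k(1-\delta_k)$ for error fractions $\delta_k$. It is $1-\delta$ for a total of $\delta n$ errors split arbitrarily among the directions. Both rates are attained explicitly for mixed insertions and deletions. This settles the two directions of [5] at the level of rate when the number of errors is linear in $n$.

*Codes over graphs:* (Theorem 11) Explicit linear graph codes attain rate $(1-\delta)^2-o(1)$ at relative distance $\delta$.

## IV. Bounds on the Cardinality

The following elementary bounds identify the target rate. The lower bound is the greedy argument used in [8] for $d=2$.

**Proposition 2.** Let $K=\prod_k(n-t_k)$. The largest code correcting $\mathbf t$-criss-cross deletions has between $4^{-dn}q^K$ and $q^K$ codewords.

*Proof:* Deleting the last $t_k$ slices in each direction must be injective on the code, which gives the upper bound. An array shares a subarray of the resulting shape with at most $q^{N-K}\prod_k\binom n{t_k}^2$ arrays. Choosing codewords greedily gives the lower bound. ∎

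The greedy code takes exponential time to construct and comes with no efficient decoder. Even testing whether one given array is a subarray of another includes the NP-complete balanced biclique problem.

## V. Construction

The results of this section are the following theorem and corollary.

**Theorem 3.** Fix $q,d\ge2$. For every sufficiently large $n$ and every integer $1\le K\le N$, there is a code $\mathcal C_{n,K}$ with
$$\log_q|\mathcal C_{n,K}|\ \ge\ K-\frac{N}{(\log n)^{1/(9d)}}$$
whose decoder corrects every $\mathbf t$-criss-cross error with $\prod_k(n-t_k)\ge K$. The decoder is not given $\mathbf t$. The code can be constructed, encoded and decoded deterministically in time $N^{2+o(1)}$.

**Corollary 4.** The following asymptotic rates are optimal and are attained by the codes of Theorem 3.

1. For $t_k=\lfloor\delta_kn\rfloor$ with fixed $\delta_k\in[0,1)$, the rate $\prod_k(1-\delta_k)$.
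2. For correcting all $\mathbf t$ with $\sum_kt_k\le\delta n$, with fixed $\delta\in[0,1)$, the rate $1-\delta$.

They are the same for deletions alone and for general criss-cross errors.

*Proof:* Part 1 combines Proposition 2 and Theorem 3. For part 2, take $K=\lceil(1-\delta)N\rceil$ and use $\prod_k(1-t_k/n)\ge1-\sum_kt_k/n$. The converse is Proposition 2 with $\mathbf t=(\lfloor\delta n\rfloor,0,\dots,0)$. ∎

We define the code in Section V-A, decode it in Section V-B, and compute its size and complexity in Section V-C.

### A. The Construction

If $K\le N(\log n)^{-1/(9d)}$, a single codeword suffices. Assume otherwise, and put $\nu=K/N$. Define
$$\frac1\varepsilon=\big\lfloor(\log n)^{1/(8d)}\big\rfloor,\quad a=\varepsilon^{-5},\quad s=\varepsilon^{-7},\quad m=\big\lfloor(\log_qn)^{1/d}\big\rfloor,\quad L=\lceil\log n\rceil .$$
Let $p$ be the largest prime not exceeding $n/m$, and let $r$ be the smallest prime with $r\ge L^3$. Then
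$$\frac1{\log n}\le\varepsilon^{8d},\quad \frac1m=O(\varepsilon^8),\quad m^d=\Theta(\log n),\quad n-mp=O\Big(\frac n{\log n}\Big),\quad r^{O(s)}=n^{o(1)}. \tag{2}$$
Also $\varepsilon\log(1/\varepsilon)=o(\nu)$. Put $\nu'=\nu-2d\varepsilon>0$.

A codeword has three components. The message is stored in small boxes called *blocks*. *Markers* reveal the index of a slice modulo $r^2$. *Address cells*, which can be located from these residues, reveal the full index.

*Blocks:* For $\mathbf w\in\mathbb F_p^d$, set $w_{d+1}=(-1)^{d-1}w_1$ and
$$i_k(\mathbf w,x)=xp+\big((w_k+xw_{k+1})\bmod p\big),\qquad x\in[m].$$
Block $\mathbf w$ is the box $\prod_k\{i_k(\mathbf w,x):x\in[m]\}$, which we identify with $[m]^d$.

**Claim 5.** The $p^d$ blocks partition $[mp]^d$.

For example, with $d=2$, $m=2$ and $p=5$, block $(1,2)$ is $\{1,8\}\times\{2,6\}$ and block $(1,3)$ is $\{1,9\}\times\{3,7\}$. A row is grouped with different rows in different blocks. This will make almost all blocks see about the same fraction of errors as the whole array.

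**Claim 6.** One can construct in time $n^{2+o(1)}$ a set $\mathcal D$ of $2^\kappa$ arrays $[m]^d\to\Sigma_q$ with
$$\kappa\ge\big(\nu-O(\varepsilon\log(1/\varepsilon))\big)m^d\log q,$$
such that any two of them differ in more than $2\varepsilon m^d$ cells of every box with at least $\nu'm^d$ cells.

Claims 5 and 6 are proved in Appendix A. We call $\mathcal D$ the inner code. Note that $\kappa\le\log n$.

The outer code is the Reed–Solomon code over $\mathbb F_{2^\ell}$, with $\ell=dL$, of length $\lfloor\kappa p^d/\ell\rfloor$. It has $2E$ parity symbols, where $E=\lceil\varepsilon\log(1/\varepsilon)\,p^d\rceil$.

*Markers:* Identify the residues modulo $r^2$ with $\Lambda=\mathbb F_r^2$ by any bijection. The *class* $\lambda(i)\in\Lambda$ of $i\in[n]$ is its residue. Each class contains at most $2n/r^2$ indices.

**Claim 7.** One can construct in time $n^{o(1)}$ a table $P:\Lambda^d\to\{0,1,*\}$ with the following properties.

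1. At most a $4\varepsilon^2$ fraction of its entries differ from $*$.
2. Let $A_1,\dots,A_d\subseteq\Lambda$ have size $a$. Let $f_k:A_k\to\Lambda$ be injections, at least one of which has no fixed point. Then some $(\lambda_1,\dots,\lambda_d)\in\prod_kA_k$ satisfies
$$\{P(\lambda_1,\dots,\lambda_d),\,P(f_1(\lambda_1),\dots,f_d(\lambda_d))\}=\{0,1\}.$$

The second property says that mislabeling $a$ classes in one direction forces a contradiction, however the other directions are labeled. It makes constraints on the data cells unnecessary. The proof is in Appendix B.

*Address cells:* For classes $\lambda_k=(\alpha_k,\beta_k)$, define
$$\Gamma(\lambda_1,\dots,\lambda_d)=\sum_k\beta_k+\sum_{k<l}\alpha_k\alpha_l\in\mathbb F_r .$$
For $b\in[L]$, a cell $(i_1,\dots,i_d)$ is an *address cell of type $(k,b)$* if
$$\Gamma(\lambda(i_1),\dots,\lambda(i_d))=(k-1)L+b.$$
Since $dL<r$, a cell has at most one type. The function $\Gamma$ takes each value equally often, so there are $O(LN/r)$ address cells.

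**Construction 1.** A codeword of $\mathcal C_{n,K}$ is obtained as follows.

1. Encode the message with the outer code, write the result in binary, and pad it with zeros to $\kappa p^d$ bits.
2. Cut this string into $p^d$ pieces of $\kappa$ bits. Encode each piece with $\mathcal D$ and write it in its own block. Set the cells outside $[mp]^d$ to zero.
3. Overwrite each cell $(i_1,\dots,i_d)$ with $P(\lambda(i_1),\dots,\lambda(i_d))$, unless that entry is $*$.
4. Overwrite each address cell of type $(k,b)$ with bit $b$ of its coordinate $i_k$.

Steps 3 and 4 overwrite $O(\varepsilon^2N)$ cells in total.

### B. Decoder

Let $\mathbf Y$ result from a codeword $\mathbf X$ by a $\mathbf t$-criss-cross error with $\prod_k(n-t_k)\ge K$. Then $n-t_k\ge\nu n$ for every $k$.

The decoder first discards the last few slices in each direction so that every $n_k$ is prime. We keep the same notation for the trimmed array. Each discarded slice lowers the left side of (1) by at most one, so
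$$2|G_k|-n_k\ \ge\ n-t_k-O(n/\log n)\ \ge\ \varepsilon n,\qquad \varepsilon n\le n_k\le2n. \tag{3}$$
The *true class* of a genuine $k$-slice $h$ is $\lambda(\pi_k(h))$.

*Intuition:* The decoder guesses the classes of a small sample of slices and uses them to label the slices that cross the sample. It cannot tell which guess is right. However, by Claim 7, even a wrong guess gives wrong labels to few genuine slices, so the outputs of several guesses can be merged. Once the classes are known, the address bits are read by majority vote, because genuine slices are in the majority by (3).

#### 1) Recovering the classes

Fix a direction $k$. A *seed* consists of a pair $(u_l,v_l)\in\mathbb F_{n_l}^2$ for each $l\ne k$. It determines the *anchors*
$$j_{l,x}=(u_l+xv_l)\bmod n_l,\qquad x\in[s].$$
A *guess* consists of a set $U_l\subseteq[s]$ with $|U_l|\ge s/2$ and an injection $g_l:U_l\to\Lambda$, for each $l\ne k$.

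Given a seed and a guess, a $k$-slice $h$ *fits* a class $\mu$ if, for every $(x_l)_{l\ne k}\in\prod_{l\ne k}U_l$,
$$P\big(\mu,(g_l(x_l))_{l\ne k}\big)\in\big\{*,\ \mathbf Y\big(h,(j_{l,x_l})_{l\ne k}\big)\big\}.$$
Here $\mu$ and $h$ occupy coordinate $k$. A class is *crowded* if more than $n/r$ slices fit it. The guess *proposes* for $h$ the first uncrowded class that $h$ fits, if there is one.

For each seed, the decoder starts with all $k$-slices unlabeled and goes through all the guesses once. If a guess makes proposals for at least $n/\sqrt r$ currently unlabeled slices, the decoder *adopts* it and gives those slices the proposed labels. Otherwise it skips the guess.

The *estimated class* of a slice is the label it receives most often over all seeds. Ties, and slices that are never labeled, are resolved arbitrarily.

**Lemma 8.** In each direction, all but $O(\varepsilon^5n)$ genuine slices have their true class as their estimated class.

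*Proof:* Call a seed *good* if, for every $l\ne k$, at least $(1/2+\varepsilon/8)s$ anchors are genuine and the genuine anchors have distinct true classes.

By (3), $|G_l|/n_l\ge1/2+\varepsilon/4$. By Lemma 1, the first condition fails with probability $O(1/(\varepsilon^2s))$. Two given anchors in direction $l$ are genuine and have the same true class with probability at most $(2n/r^2)/n_l\le2/(\varepsilon r^2)$. Hence a uniform seed is bad with probability
$$O\Big(\frac1{\varepsilon^2s}+\frac{s^2}{\varepsilon r^2}\Big)=O(\varepsilon^5).$$

Call a genuine $k$-slice $h$ *clean* if none of the cells $(h,(j_{l,x_l})_{l\ne k})$ whose anchors are all genuine comes from an address cell of $\mathbf X$. Each of the $s^{d-1}$ anchor tuples is uniform on a set of size at least $(\varepsilon n)^{d-1}$. The expected number of genuine slices that are not clean is therefore
$$O\Big(\frac{s^{d-1}LN}{r(\varepsilon n)^{d-1}}\Big)=O\Big(\frac{\varepsilon^{-8(d-1)}Ln}{r}\Big)=O\Big(\frac n{\log n}\Big).$$

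Fix a good seed. In every guess, each $U_l$ contains at least $\varepsilon s/8\ge a$ genuine anchors. We establish three facts.

*(a) Under any guess, every slice fits fewer than $2a$ classes.* Suppose a slice fits $2a$ classes. Let $A_k$ consist of $a$ of them, and let $f_k$ map it bijectively to the other $a$. For $l\ne k$, let $A_l$ consist of $a$ values of $g_l$, and let $f_l$ be the identity. By Claim 7, some cell of the slice must equal both $0$ and $1$, a contradiction.

*(b) Any guess proposes a wrong class for at most $3an/r$ clean slices.* Form a bipartite graph on two copies of $\Lambda$. Include the edge (true class, proposed class) for each clean slice with a wrong proposal.

Suppose this graph has a matching of size $a$. The matching defines an injection $f_k:A_k\to\Lambda$ without fixed points. For $l\ne k$, choose $a$ genuine anchors in $U_l$. Let $A_l$ be the set of their true classes, and let $f_l$ send each true class to the guessed class.

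Claim 7 gives a tuple $\boldsymbol\lambda\in\prod_lA_l$ with $\{P(\boldsymbol\lambda),P(f(\boldsymbol\lambda))\}=\{0,1\}$. Take the corresponding anchors, and a clean slice that produces the edge $(\lambda_k,f_k(\lambda_k))$. Their common cell is genuine and is not an address cell, so it equals $P(\boldsymbol\lambda)$. Since the slice fits $f_k(\lambda_k)$, the cell also equals $P(f(\boldsymbol\lambda))$, a contradiction.

A maximal matching therefore has fewer than $a$ edges, and its endpoints meet every edge. A true class accounts for at most $2n/r^2$ slices, and a proposed class for at most $n/r$. This proves (b).

*(c) Some guess makes proposals for all but $8an/r$ clean slices.* Let $U_l$ consist of all the genuine anchors, and let $g_l$ give their true classes. Every clean slice then fits its true class. By (a), at most $2a\cdot2n/(n/r)=4ar$ classes are crowded. At most $4ar\cdot2n/r^2$ genuine slices have a crowded true class, which proves (c).

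At most $2\sqrt r$ guesses are adopted, since $n_k\le2n$. By (b), at most $6an/\sqrt r$ clean slices are labeled wrongly. After the guess in (c) has been examined, at most $n/\sqrt r+8an/r$ clean slices are unlabeled, whether or not that guess was adopted. Both quantities are $O(n/\log n)$.

Averaged over all seeds, the number of genuine slices that do not receive their true class is thus $O(\varepsilon^5n)$. A slice with a wrong estimated class fails for at least half of the seeds. The number of such slices is at most twice this average. ∎

#### 2) Recovering the indices

Let $G'_k$ be the set of genuine $k$-slices whose estimated class is correct. By (3) and Lemma 8,
$$2|G'_k|-n_k\ge\varepsilon n/2. \tag{4}$$

Fix a direction $k$ and any other direction $k'$. A $k'$-slice is a *voter* if at most $4n/r^2$ of the $k'$-slices have its estimated class.

Consider a $k$-slice $h$ and a tuple $\mathbf j$ of coordinates in the remaining $d-2$ directions. Together they determine a line of cells in direction $k'$. For each $b\in[L]$, take the cells of this line that lie in voters and have type $(k,b)$ according to the estimated classes. Read bit $b$ as the strict majority value of these cells. The resulting number is the *reading* of $(h,\mathbf j)$. It is undefined if some vote does not produce a bit.

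For $d=2$, the reading is the *address* of $h$. For $d>2$, eliminate the coordinates of $\mathbf j$ one at a time. At each step, replace the readings along that coordinate by their strict majority value, or by "undefined" if there is none. The final value is the address of $h$.

**Lemma 9.** In each direction $k$, all but $O(\varepsilon^5n)$ genuine slices $h$ receive the address $\pi_k(h)$.

*Proof:* Among the voters of estimated class $\mu$, let $\omega(\mu)$ be the number in $G'_{k'}$ minus the number outside $G'_{k'}$. Then $|\omega(\mu)|\le4n/r^2$.

An estimated class whose slices are not voters has more than $4n/r^2$ slices, of which at most $2n/r^2$ lie in $G'_{k'}$. Excluding it can only increase the margin in (4). Hence $\sum_\mu\omega(\mu)\ge\varepsilon n/2$.

Fix $\mathbf j\in\prod_{l\ne k,k'}G'_l$ and $b\in[L]$, and let $h\in G'_k$. Write $(\alpha_l,\beta_l)$, $l\ne k'$, for the classes of $h$ and $\mathbf j$. The classes $(\alpha,\beta)$ that vote on bit $b$ form the line $\beta=u+\alpha v$, where
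$$v=-\sum_{l\ne k'}\alpha_l,\qquad u=(k-1)L+b-\sum_{l\ne k'}\beta_l-\sum_{\substack{l<l'\\ l,l'\ne k'}}\alpha_l\alpha_{l'}.$$
Every vote cast by a slice of $G'_{k'}$ is correct. The bit is therefore read correctly whenever
$$S=\sum_{\alpha\in\mathbb F_r}\omega(\alpha,u+\alpha v)>0.$$

The map $(\alpha_k,\beta_k)\mapsto(u,v)$ is a bijection of $\mathbb F_r^2$. Over a uniform class $(\alpha_k,\beta_k)$, Lemma 1 gives $\mathbb ES\ge\varepsilon n/(2r)$ and
$$\Pr(S\le0)\le\frac{r(4n/r^2)^2}{(\varepsilon n/(2r))^2}=\frac{64}{\varepsilon^2r}.$$
Sum over $b$ and use the bound on the size of a class. For this $\mathbf j$, at most $128Ln/(\varepsilon^2r)$ slices $h\in G'_k$ have a wrong or undefined reading.

Now suppose that a majority along direction $l$ does not return the true value. By (4), at least $|G'_l|-n_l/2\ge\varepsilon n/4$ of its inputs indexed by $G'_l$ are not the true value. By induction, a slice $h\in G'_k$ without the correct address has at least $(\varepsilon n/4)^{d-2}$ failed readings with $\mathbf j\in\prod_lG'_l$. There are at most $n^{d-2}$ such tuples, so the number of these slices is
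$$O\Big(\frac{Ln}{\varepsilon^dr}\Big)=O\Big(\frac n{\log n}\Big).$$
Adding $|G_k\setminus G'_k|=O(\varepsilon^5n)$ completes the proof. ∎

#### 3) Recovering the blocks

An index $i\in[n]$ is *occupied* in direction $k$ if exactly one received $k$-slice has address $i$. The decoder places these slices at their addresses and obtains a partially filled array.

In block $\mathbf w$, let $W_k\subseteq[m]$ be the set of occupied positions in direction $k$. The decoder searches for a word of $\mathcal D$ and sets $B_k\subseteq W_k$ satisfying two conditions.

1. The numbers $z_k=2|B_k|-|W_k|$ are nonnegative, and $\prod_kz_k\ge\nu'm^d$.
2. The word differs from the partially filled array in at most $\varepsilon m^d$ cells of $\prod_kB_k$.

It outputs the first such word, or an arbitrary word if there is none.

**Lemma 10.** All but $O(\varepsilon p^d)$ blocks are decoded correctly.

*Proof:* We first show that at most one word can qualify. Suppose two words qualify, with sets $B_k$ and $B'_k$. Then
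$$|B_k\cap B'_k|\ \ge\ |B_k|+|B'_k|-|W_k|\ =\ \frac{z_k+z'_k}2\ \ge\ \sqrt{z_kz'_k}.$$
The box $\prod_k(B_k\cap B'_k)$ thus has at least $\nu'm^d$ cells. The two words differ in at most $2\varepsilon m^d$ of them, so they are equal by Claim 6.

It remains to show that the transmitted word qualifies in almost every block. Put $\chi_k(i)=1$ if $i$ is occupied by the genuine slice of index $i$. Put $\chi_k(i)=-1$ if it is occupied by any other slice, and $\chi_k(i)=0$ if it is not occupied.

Let $G''_k$ be the set of genuine slices with the correct address. Among the slices with address $i$, the number in $G''_k$ minus the number outside $G''_k$ is at most $\chi_k(i)$. Hence, by (2), (3) and Lemma 9,
$$\sum_{i\in[mp]}\chi_k(i)\ \ge\ 2|G''_k|-n_k-(n-mp)\ \ge\ n-t_k-\varepsilon n .$$

For uniform $\mathbf w$, the pair $(w_k,w_{k+1})$ is uniform in $\mathbb F_p^2$. Since $p\le n/m$, Lemma 1 shows that all but a $d/(\varepsilon^2m)=O(\varepsilon^6)$ fraction of the blocks satisfy
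$$\sum_{x\in[m]}\chi_k(i_k(\mathbf w,x))\ \ge\ \Big(1-\frac{t_k}n-2\varepsilon\Big)m\ \ge\ 0\qquad\text{for every }k. \tag{5}$$

In such a block, let $B_k$ be the set of positions where $\chi_k=1$. Then $z_k$ is the left side of (5), and
$$\prod_kz_k\ \ge\ \Big(\prod_k(1-t_k/n)-2d\varepsilon\Big)m^d\ \ge\ \nu'm^d.$$
On $\prod_kB_k$ the partially filled array agrees with $\mathbf X$. It therefore differs from the transmitted inner word only in overwritten cells. There are $O(\varepsilon^2N)$ overwritten cells, so only $O(\varepsilon p^d)$ blocks contain more than $\varepsilon m^d$ of them. In every other block satisfying (5), the transmitted word qualifies. ∎

Since $\kappa\le\ell$, each block affects at most two outer symbols. By Lemma 10, the number of erroneous outer symbols is $O(\varepsilon p^d)$, which is at most $E$ for large $n$. Reed–Solomon decoding therefore returns the message.

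### C. Rate and complexity of the code

Correct decoding shows that the encoder is injective. By Claim 6, (2) and $\ell=O(m^d)$,
$$\log|\mathcal C_{n,K}|\ \ge\ \kappa p^d-(2E+1)\ell\ \ge\ \big(\nu-O(\varepsilon\log(1/\varepsilon))\big)N\log q .$$
Since $\varepsilon\log(1/\varepsilon)=o\big((\log n)^{-1/(9d)}\big)$, this is the size claimed in Theorem 3.

The inner code and the marker table are constructed within the times stated in Claims 6 and 7. The primes, and an irreducible polynomial defining $\mathbb F_{2^\ell}$, are found by exhaustive search in time $N^{1+o(1)}$. The remaining costs are as follows.

| Step | Count | Time |
|---|---|---|
| Classes | $O(n^{2d-2})$ seeds, at most $(r^2+1)^{ds}$ guesses, $O(n)$ slices | $n^{2d-1+o(1)}$ |
| Indices | $O(N)$ cells in each direction | $N^{1+o(1)}$ |
| Blocks | $p^d$ blocks, at most $n$ inner words, $2^{dm}$ boxes | $n^{d+1+o(1)}$ |
| Outer code | $O(N^2)$ field operations | $N^{2+o(1)}$ |

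The total is $N^{2+o(1)}$. This completes the proof of Theorem 3. ∎

## VI. Construction for Codes over Graphs

A linear graph code of relative distance $\delta$ is an $\mathbb F_2$-linear space of graphs on $n$ labeled vertices in which no nonzero graph has an independent set of at least $(1-\delta)n$ vertices. Such a code corrects the erasure of any $\delta n$ vertices by Gaussian elimination. Restricting to a fixed set of surviving vertices shows that its dimension is at most $((1-\delta)^2+o(1))\binom n2$.

**Theorem 11.** For every fixed $\delta\in(0,1)$, a linear graph code of relative distance $\delta$ and dimension $((1-\delta)^2-o(1))\binom n2$ can be constructed deterministically in polynomial time.

*Proof:* Put $m=\lfloor\sqrt{\log n}\rfloor$, $\eta=m^{-1/3}$ and $z=\lceil(1-\delta-2\eta)m\rceil$. Let $p$ be the largest prime not exceeding $n/m$. Identify $mp$ of the vertices with $[m]\times\mathbb F_p$, and leave the others isolated. For $(u,v)\in\mathbb F_p^2$, define the block $\{(x,u+xv):x\in[m]\}$. Two blocks share at most one vertex, so they share no edge.

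Let $\mathcal B$ be the set of graphs on $[m]$ with an independent set of size $z$. Then $|\mathcal B|\le2^{m+\binom m2-\binom z2}$. Starting from $\mathcal D=\{0\}$, repeatedly adjoin to the linear space $\mathcal D$ a graph outside $\mathcal D+\mathcal B$. This preserves $\mathcal D\cap\mathcal B=\{0\}$, and it is possible until the dimension reaches $\kappa=\binom z2-m$. The search takes time $2^{O(m^2)}=n^{O(1)}$.

Take a Reed–Solomon code with symbols of $\ell=2\lceil\log n\rceil$ bits, length $\lfloor\kappa p^2/\ell\rfloor$ and $\lceil2\eta p^2\rceil$ parity symbols. As in Construction 1, cut a codeword into $p^2$ pieces and encode each piece linearly with $\mathcal D$ on its own block. The resulting code is linear. Its dimension is at least
$$\kappa p^2-(\lceil2\eta p^2\rceil+1)\ell=\big((1-\delta)^2-O(\eta)\big)\binom n2 .$$

Suppose a codeword has an independent set $I$ with $|I|\ge(1-\delta)n$. A uniform block contains at least $(1-\delta-\eta)m$ vertices of $I$ on average. By Lemma 1, all but a $1/(\eta^2m)=\eta$ fraction of the blocks contain at least $z$ vertices of $I$. These blocks carry the zero word of $\mathcal D$. The Reed–Solomon codeword thus has at most $2\eta p^2$ nonzero symbols, and so it is zero. ∎

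## VII. Conclusion

We constructed explicit, polynomial-time decodable codes of optimal asymptotic rate for every fraction of criss-cross insertions and deletions. They exist over every alphabet and in every dimension $d\ge2$. Losing the positions of the slices, and even their order, costs nothing in rate compared with erasures. The same block structure gives explicit graph codes of optimal rate.

The results are asymptotic, and the gap to the upper bound decays slowly. When the number of errors is below about $n/(\log n)^{1/(9d)}$, this gap exceeds the leading redundancy term. Theorem 3 therefore does not improve on [10], [11] for few errors. For deletions, Proposition 2 shows that a gap of $O(n)$ symbols is possible. It remains open to attain that gap, or even $N^{1-\Omega(1)}$, with explicit efficient codes.

## Appendix A. Proofs of Claim 5 and Claim 6

*Proof of Claim 5:* Write the coordinates of a cell uniquely as $i_k=x_kp+y_k$, with $x_k\in[m]$ and $y_k\in[p]$. The cell lies in block $\mathbf w$ exactly when $w_k+x_kw_{k+1}=y_k$ in $\mathbb F_p$ for all $k$.

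Only the identity and the $d$-cycle contribute to the determinant of this system. The sign of the cycle cancels the sign in $w_{d+1}$, so the determinant is $1+x_1\cdots x_d$. This integer lies between $1$ and $m^d<p$. Hence the system has exactly one solution. ∎

*Proof of Claim 6:* Choose words greedily. A chosen word excludes every word that differs from it in at most $2\varepsilon m^d$ cells of some box with at least $\nu'm^d$ cells.

An excluded word is specified by the box, the entries outside the box, and the changes inside it. With $H$ the binary entropy function, the number of excluded words is at most
$$2^{dm}\cdot q^{(1-\nu')m^d}\cdot2^{H(2\varepsilon)m^d}q^{2\varepsilon m^d}.$$
We have $H(2\varepsilon)=O(\varepsilon\log(1/\varepsilon))$, and $dm=O(\varepsilon m^d)$ because $d\ge2$. The greedy procedure therefore finds at least $q^{(\nu-O(\varepsilon\log(1/\varepsilon)))m^d}$ words. Rounding this number down to a power of two loses at most one bit.

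There are $q^{m^d}\le n$ candidate words and $2^{dm}=n^{o(1)}$ boxes, which gives the running time. ∎

## Appendix B. Proof of Claim 7

Choose the entries of $P$ independently. Each equals $0$ with probability $\varepsilon^2$, equals $1$ with probability $\varepsilon^2$, and equals $*$ otherwise.

Fix sets $A_k$ and injections $f_k$ as in the claim. The product map $f$ is injective and has no fixed point on $\prod_kA_k$. Each of the $a^d$ pairs $\{\boldsymbol\lambda,f(\boldsymbol\lambda)\}$ therefore meets at most two of the others. We can greedily select at least $a^d/3\ge a^2/3$ disjoint pairs.

Each selected pair independently receives the values $\{0,1\}$ with probability $2\varepsilon^4$. Call the choice of sets and injections *unresolved* if no selected pair receives these values. This has probability at most
$$\exp(-2\varepsilon^4a^2/3)=\exp\big(-2a/(3\varepsilon)\big).$$
There are at most $r^{4da}$ choices, and $\log r=o(1/\varepsilon)$. The expected number of unresolved choices is thus less than $1/2$ for large $n$. Consequently
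$$Z=\#\{\text{unresolved choices}\}+\frac{\#\{\boldsymbol\lambda:P(\boldsymbol\lambda)\ne*\}}{4\varepsilon^2|\Lambda|^d}$$
has expectation less than $1$.

Fix the entries one at a time, always choosing a value that does not increase the conditional expectation of $Z$. The conditional probability that a choice is unresolved is a product over its disjoint pairs, so it can be computed exactly. The whole procedure takes time $r^{O(a)}=n^{o(1)}$. It ends with a table for which $Z<1$, and this table has both properties. ∎
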